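# A short martingale proof of the variational Walsh–Carleson theorem in UMD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Jiao, Osękowski and Wu recently proved a variation norm Carleson theorem for Walsh–Fourier series with values in an arbitrary UMD space. We give a short proof of their theorem in the full range of exponents. An elementary pointwise inequality bounds the variation of all the partial sums by the variations of a family of stopped martingale transforms, and a submartingale counts the members of this family. The proof uses no linearization, duality, density, or tree selection algorithm.

## 1. Introduction

On $[0,1)$ let $\rho_k(x)=(-1)^{\lfloor 2^{k+1}x\rfloor}$. The Walsh functions in Paley order are $w_j=\prod_k\rho_k^{j_k}$, where $j=\sum_{k\ge0} j_k2^k$ is the binary expansion. For a Banach space $(X,|\cdot|)$ and $f\in L^1([0,1);X)$, put
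$$
\hat f(j)=\int_0^1 fw_j,\qquad S_Nf=\sum_{0\le j<N}\hat f(j)w_j .
$$
The $r$-variation of an $X$-valued family indexed by a set $I$ of integers is
$$
V^r(z_N:N\in I)=\sup_{N_0<\dots<N_l\text{ in }I}\Big(\sum_{j=1}^l|z_{N_j}-z_{N_{j-1}}|^r\Big)^{1/r}.
$$
We write $p'=p/(p-1)$.

**Theorem** (Chang, Jiao, Osękowski and Wu [3, Theorem 1.1]). *For every real or complex UMD space $X$ there is $q\in[2,\infty)$ with the following property. If $1<p<\infty$ and $\max\{q,\,p'(q-1)\}<r<\infty$, then*
$$
\|V^r(S_Nf:N\ge0)\|_{L^p}\le C_{p,r,X}\|f\|_{L^p([0,1);X)}\qquad\text{for all } f\in L^p([0,1);X).
$$

### Previous results

Almost everywhere convergence of scalar Walsh series is due to Billard [2] and Sjölin [15]. The variation norm Carleson theorem is due to Oberlin, Seeger, Tao, Thiele and Wright [11], and Do and Lacey [6] proved weighted Walsh versions.

For vector-valued Walsh series, convergence was proved by Weisz [16] under a lattice hypothesis and by Hytönen and Lacey [7] under a hypothesis called finite tile type. Hytönen, Lacey and Parissis [8] proved the variational estimate for spaces of finite tile type.

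The paper [3] removes the extra hypothesis. It derives a Bessel inequality for disjoint wave packets from Clarkson's inequality, and inserts it into a time-frequency argument based on [8] and on work of Amenta and Uraltsev [1].

Di Plinio [4] has proved the trigonometric maximal theorem in every UMD space. He also reports an independent treatment of the Walsh case in [5]. I have not seen that manuscript, so the comparison below is with [3] and with the route through tile type and [8].

### What is new

The contribution of this paper is the proof. Both [3] and [8] pass to model operators, linearize them, and pair them with a dual function. They then select trees by size and by density, prove a size–density tree estimate, and construct major subsets.

All of these steps are removed here. They are replaced by the pointwise inequality of Lemma 1, whose proof only inspects the decomposition of an interval into dyadic blocks. The estimate for one tree becomes a statement about one stopped martingale (Lemma 2). The Bessel inequality and the packing estimates are replaced by one submartingale inequality (Lemma 3). The two conditions on $r$ then appear as the convergence conditions of two geometric series.

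The only substantial results quoted are the classical facts (A)–(C) below, which are also used in [3]. Starting from the same renorming, our exponent $q$ is no larger than the one in [3]. The proof also gives a restricted weak type estimate at the endpoint $r=p'(q-1)$, which is not stated in [3]; see Section 5. We neither use nor reprove the separate result of [3] on tile type.

### Borrowed ideas

The use of Clarkson's inequality after renorming comes from [3, Section 3] and [4, Lemma 5.2]; we reprove it in (2). Sorting the terms of a partial sum by the size of a predictable majorant is classical for the maximal operator, notably in Schipp's method of tree martingales [14, 16]. Pointwise estimates based on single tile sizes are also used for the maximal operator in [4]. The moment computation in Lemma 3 is the usual proof of the energy inequality for increasing processes; compare [3, Lemma 6.3].

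## 2. Preliminaries

The Walsh functions are real, so we regard $X$ as a real space. We use three classical facts about a UMD space $X$.

**(A)** For $1<t<\infty$, every finite $X$-valued martingale difference sequence $(d_j)$ and all constants $\varepsilon_j\in\{0,1\}$ satisfy
$$
\Big\|\sum\varepsilon_jd_j\Big\|_t\le C_{t,X}\Big\|\sum d_j\Big\|_t .
$$
This is the UMD property itself [9, Section 4.2].

**(B)** The space $X$ is superreflexive [9, Section 4.3]. By Pisier's renorming theorem [12], there are an equivalent norm, $s\in[2,\infty)$ and $\delta\in(0,1]$ such that
$$
|u|^s+\delta|v|^s\le\tfrac12\big(|u+v|^s+|u-v|^s\big),\qquad u,v\in X. \tag{1}
$$

**(C)** If (1) holds, $s<r<\infty$ and $1<t<\infty$, then every finite $X$-valued martingale $(Y_j)_{j\le n}$ satisfies
$$
\|V^r(Y_j:j\le n)\|_t\le C_{t,r,X}\|Y_n\|_t .
$$
This is the Lépingle inequality of Pisier and Xu [13, Theorem 4.2]; see also [10, Theorem 1.3 and Lemma 2.12].

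The Theorem is unaffected by renorming. We therefore use the norm in (B), and set $q=s/\delta\ge s$. This norm satisfies Clarkson's inequality
$$
|u|^q+|v|^q\le\tfrac12\big(|u+v|^q+|u-v|^q\big). \tag{2}
$$
Indeed, by symmetry and homogeneity we may assume $|v|\le|u|=1$. By Jensen's inequality, (1) and Bernoulli's inequality, the right side is at least $(1+\delta|v|^s)^{1/\delta}\ge1+|v|^s\ge1+|v|^q$.

Fix $r\in(q,\infty)$ and $n\ge1$, and put
$$
Vf=V^r(S_Nf:0\le N<2^n).
$$
By monotone convergence, it suffices to bound $Vf$ uniformly in $n$. Constants $C$ depend only on $X$ and the exponents involved.

### Blocks

Write $\mathbb P$ and $\mathbb E$ for Lebesgue measure and integration on $[0,1)$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by the dyadic intervals of length $2^{-k}$, and let $\mathbb E_k$ be the corresponding conditional expectation.

For an interval of integers $J=[a,b)$, we call $a$ and $b$ its *endpoints* and write
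$$
f_J=\sum_{j\in J}\hat f(j)w_j=S_bf-S_af .
$$
A *block of level $k$* is an interval of integers $\omega=[i2^k,(i+1)2^k)\subseteq[0,2^n)$. A block of positive level has a left half $\omega^-$ and a right half $\omega^+$.

If $\omega$ has level $k$ and $\xi\in\omega$, then $\{w_j:j\in\omega\}=\{w_\xi w_j:j<2^k\}$. Since $S_{2^k}=\mathbb E_k$, it follows that
$$
w_\xi f_\omega=\mathbb E_k(w_\xi f). \tag{3}
$$
In particular, $|f_\omega|$ is $\mathcal F_k$-measurable and $|f_\omega|\le\mathbb E_k|f|$.

Now let $\omega$ have level $k+1$ and left endpoint $\xi$. By (3), the functions $u=w_\xi f_{\omega^-}$ and $v=w_{\xi+2^k}f_{\omega^+}$ are $\mathcal F_k$-measurable. Moreover $w_\xi f_\omega=u+\rho_kv$, and $\rho_k$ is a symmetric sign independent of $\mathcal F_k$. So (2) gives
$$
\mathbb E_k|f_\omega|^q\ge|f_{\omega^-}|^q+|f_{\omega^+}|^q. \tag{4}
$$

Finally, define the function
$$
m_\omega=\max\{|f_{\omega'}|:\ \omega'\text{ a block},\ \omega'\subsetneq\omega\},
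$$
with $m_\omega=0$ at level $0$. It increases with $\omega$. If $\omega$ has level $k+1$, then
$$
m_\omega\text{ is }\mathcal F_k\text{-measurable},\qquad |f_\omega|\le|f_{\omega^-}|+|f_{\omega^+}|\le2m_\omega. \tag{5}
$$

## 3. Leaves and branches

In this section $|f|\le\mathbf 1_F$ for a measurable set $F\subseteq[0,1)$, so every $m_\omega$ is at most $1$. The parameter $\lambda$ ranges over $\{\frac12,\frac14,\frac18,\dots\}$.

A block $T$ of level $k<n$ is a *$\lambda$-leaf* at the points of the set
$$
A_{\lambda,T}=\{m_T\le\lambda<|f_T|\le2\lambda\}\in\mathcal F_k .
$$
At such a point, the *branch* of $T$ is the chain of blocks $\omega\supseteq T$ with $m_\omega\le2\lambda$. Let $\Xi_{\lambda,T}$ be the set of endpoints of the blocks in this branch. Define
$$
W_{\lambda,T}=V^r(S_Nf:N\in\Xi_{\lambda,T})\ \text{ on }A_{\lambda,T},\qquad W_{\lambda,T}=0\ \text{ elsewhere},
$$
and put
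$$
\nu_\lambda=\sum_T\mathbf 1_{A_{\lambda,T}},\qquad H_\lambda=\Big(\sum_TW_{\lambda,T}^r\Big)^{1/r}.
$$
Thus $\nu_\lambda$ is the number of $\lambda$-leaves. All these functions are $\mathcal F_n$-measurable.

**Lemma 1 (pointwise bound).** $\displaystyle Vf\le2\sum_\lambda H_\lambda$.

*Proof.* We work at a fixed point of $[0,1)$. Let $0\le a<b<2^n$. The interval $[a,b)$ is the disjoint union of the maximal blocks it contains, and each of these is a left half or a right half.

Suppose a left half $\omega^-$ is one of the maximal blocks. By maximality, the part of $[a,b)$ to its right is a proper initial segment of $\omega^+$. So the next maximal block, if there is one, is the left half of a block contained in $\omega^+$. Hence the left halves that occur are adjacent, and from left to right they are
$$
\omega_1^-,\dots,\omega_l^-\qquad\text{with}\qquad\omega_1\supset\dots\supset\omega_l .
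$$
If $m_{\omega_i}=0$, then $f_{\omega_i^-}=0$. Since $m_{\omega_i}$ is nonincreasing in $i$, the remaining indices split into runs $i_0\le i\le i_1$ on which $\lambda<m_{\omega_i}\le2\lambda$, with at most one run for each $\lambda$. The union of the blocks $\omega_i^-$ in such a run is an interval $K_\lambda$. It extends from the left endpoint of $\omega_{i_0}$ to the midpoint of $\omega_{i_1}$.

Since $m_{\omega_{i_1}}>\lambda$, we can choose a minimal block $T\subsetneq\omega_{i_1}$ with $|f_T|>\lambda$. Then $m_T\le\lambda$ and $|f_T|\le m_{\omega_{i_1}}\le2\lambda$, so $T$ is a $\lambda$-leaf. Its branch contains $\omega_{i_0}$ and one of the two halves of $\omega_{i_1}$. Either half has the midpoint of $\omega_{i_1}$ as an endpoint. Therefore *both endpoints of $K_\lambda$ belong to $\Xi_{\lambda,T}$.*

The mirror image of this argument groups the right halves into intervals $K'_\lambda$. We obtain
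$$
f_{[a,b)}=\sum_\lambda\big(f_{K_\lambda}+f_{K'_\lambda}\big),
$$
where each of the intervals $K_\lambda,K'_\lambda\subseteq[a,b)$ is either empty or has both endpoints in $\Xi_{\lambda,T}$ for some $\lambda$-leaf $T$. Assign each nonempty interval to one such leaf.

Given $0\le N_0<N_1<\dots<2^n$, apply this to each $[N_{j-1},N_j)$, obtaining intervals $K_{\lambda,j}$ and $K'_{\lambda,j}$. For fixed $\lambda$, the intervals $K_{\lambda,j}$ are disjoint. Those assigned to $T$ therefore contribute at most $W_{\lambda,T}^r$ to $\sum_j|f_{K_{\lambda,j}}|^r$. So this sum is at most $H_\lambda^r$, and the same holds for the intervals $K'_{\lambda,j}$. The triangle inequality in $\ell^r$ completes the proof. ∎

**Lemma 2 (one branch).** *For $1<t<\infty$, we have $\mathbb E\,W_{\lambda,T}^t\le C\lambda^t\,\mathbb P(A_{\lambda,T})$.*

*Proof.* Write $A=A_{\lambda,T}$ and fix $\xi\in T$. Let $T=\omega_k\subset\dots\subset\omega_n$ be the blocks containing $T$, where $\omega_j=[a_j,b_j)$ has level $j$. By (3), $(w_\xi f_{\omega_j})_{j=k}^n$ is a martingale. For $k<j\le n$, the set $A\cap\{m_{\omega_j}\le2\lambda\}$ belongs to $\mathcal F_{j-1}$ by (5). Hence
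$$
d_j=\mathbf 1_{A\cap\{m_{\omega_j}\le2\lambda\}}\,w_\xi\,(f_{\omega_j}-f_{\omega_{j-1}}),\qquad k<j\le n,
$$
are martingale differences.

At a point of $A$, the branch is $\omega_k,\dots,\omega_\tau$ for some $\tau\ge k$, and $\sum d_j=w_\xi(f_{\omega_\tau}-f_T)$. This vanishes if $\tau=k$. If $\tau>k$, then $|f_{\omega_\tau}|\le4\lambda$ by (5). Thus
$$
\Big|\sum d_j\Big|\le6\lambda\mathbf 1_A. \tag{6}
$$

Let $\varepsilon_j=1$ if $\omega_j\setminus\omega_{j-1}$ lies to the left of $T$, and $\varepsilon_j=0$ otherwise. These are constants. For $k\le j\le n$, define the martingales
$$
L_j=\sum_{k<i\le j}\varepsilon_id_i,\qquad R_j=\sum_{k<i\le j}(1-\varepsilon_i)d_i .
$$
On $A$, the set $\Xi_{\lambda,T}$ consists of the points $a_\tau\le\dots\le a_k<b_k\le\dots\le b_\tau$, and for $k\le j\le\tau$ we have
$$
S_{a_j}f=S_{a_k}f-w_\xi L_j,\qquad S_{b_k}f-S_{a_k}f=f_T,\qquad S_{b_j}f=S_{b_k}f+w_\xi R_j .
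$$
Since $V^r$ is subadditive under concatenation of paths,
$$
W_{\lambda,T}\le V^r(L)+2\lambda\mathbf 1_A+V^r(R).
$$
By (C), (A) and (6), each term on the right has $L^t$ norm at most $C\lambda\,\mathbb P(A)^{1/t}$. ∎

**Lemma 3 (counting leaves).** *We have $\mathbb P(\nu_\lambda>0)\le\lambda^{-1}\mathbb P(F)$, and*
$$
\mathbb E\,\nu_\lambda^\beta\le C\lambda^{-q\beta}\,\mathbb P(F)\qquad\text{for }1\le\beta<\infty .
$$

*Proof.* If $\nu_\lambda>0$, then $\max_k\mathbb E_k\mathbf 1_F>\lambda$ by (3). So the first claim follows from Doob's weak type inequality.

Let $\alpha_k$ be the number of $\lambda$-leaves of level $k$, which is $\mathcal F_k$-measurable. Put
$$
U_k=\sum_{\omega\text{ of level }k}\mathbf 1_{\{m_\omega>\lambda\}}|f_\omega|^q .
$$
Suppose $\omega$ has level $k<n$, and let $\hat\omega$ be the block of level $k+1$ containing it. Then $\{m_\omega>\lambda\}$ and $A_{\lambda,\omega}$ are disjoint subsets of $\{m_{\hat\omega}>\lambda\}$, and the latter set belongs to $\mathcal F_k$. By (4),
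$$
\mathbb E_kU_{k+1}\ge\sum_{\omega\text{ of level }k}\mathbf 1_{\{m_{\hat\omega}>\lambda\}}|f_\omega|^q\ge U_k+\lambda^q\alpha_k .
$$
Since $U_k\ge0$ and $U_n\le|\mathbb E_nf|^q\le\mathbb E_n\mathbf 1_F$, telescoping gives
$$
\mathbb E_k(\alpha_k+\dots+\alpha_{n-1})\le\lambda^{-q}\,\mathbb E_k\mathbf 1_F\le\lambda^{-q}. \tag{7}
$$

For an integer $\beta\ge1$,
$$
\mathbb E\,\nu_\lambda^\beta\le\beta!\sum_{k_1\le\dots\le k_\beta}\mathbb E(\alpha_{k_1}\cdots\alpha_{k_\beta}).
$$
Sum over $k_\beta,\dots,k_2$ in turn, conditioning on $\mathcal F_{k_{i-1}}$ when summing over $k_i$. By (7), each summation contributes a factor of at most $\lambda^{-q}$. The remaining sum over $k_1$ is at most $\lambda^{-q}\mathbb P(F)$, by (7) with $k=0$. This proves the claim for integers $\beta$, and Hölder's inequality gives the values in between. ∎

## 4. Proof of the Theorem

Let $p$ and $r$ be as in the Theorem.

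**Step 1: functions with $|f|\le\mathbf 1_F$.** Lemmas 2 and 3 give
$$
\mathbb E\sum_TW_{\lambda,T}^t\le C\lambda^t\,\mathbb E\,\nu_\lambda\le C\lambda^{t-q}\,\mathbb P(F),\qquad1<t<\infty. \tag{8}
$$

Suppose $p\le r$. Since $H_\lambda$ vanishes where $\nu_\lambda=0$, Hölder's inequality, (8) with $t=r$, and Lemma 3 give
$$
\|H_\lambda\|_p\le\|H_\lambda\|_r\;\mathbb P(\nu_\lambda>0)^{\frac1p-\frac1r}\le C\lambda^{\frac1{p'}-\frac{q-1}r}\,\mathbb P(F)^{1/p}.
$$

Suppose $p>r$. The sum defining $H_\lambda$ has at most $\nu_\lambda$ nonzero terms, so $H_\lambda^{2p}\le\nu_\lambda^{2p/r-1}\sum_TW_{\lambda,T}^{2p}$. The Cauchy–Schwarz inequality, Lemma 3, and (8) with $t=2p$ give
$$
\|H_\lambda\|_p\le\big(\mathbb E\,\nu_\lambda^{2p/r-1}\big)^{\frac1{2p}}\Big(\mathbb E\sum_TW_{\lambda,T}^{2p}\Big)^{\frac1{2p}}\le C\lambda^{1-\frac qr}\,\mathbb P(F)^{1/p}.
$$

The hypotheses $r>p'(q-1)$ and $r>q$ say exactly that these two exponents of $\lambda$ are positive. Summing over $\lambda$ and using Lemma 1, we obtain
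$$
\|Vf\|_p\le C\,\mathbb P(F)^{1/p}\qquad\text{whenever }|f|\le\mathbf 1_F. \tag{9}
$$

**Step 2: general functions.** This is the standard Marcinkiewicz argument, included for completeness. For fixed $r$ the condition on $p$ is open, so (9) also holds at two exponents $p_0<p<p_1$.

Given $f\in L^p([0,1);X)$ and $j\in\mathbb Z$, put $F_j=\{2^{j-1}<|f|\le2^j\}$ and $c_j=2^{jp}\,\mathbb P(F_j)$. By (9),
$$
\|V(f\mathbf 1_{F_j})\|_t\le C2^j\,\mathbb P(F_j)^{1/t},\qquad t\in\{p_0,p_1\}.
$$
At each point, $V$ is a continuous seminorm on $L^1([0,1);X)$, so $Vf\le\sum_jV(f\mathbf 1_{F_j})$. For $i\in\mathbb Z$, apply Chebyshev's inequality in $L^{p_0}$ to the sum over $j>i$, and in $L^{p_1}$ to the sum over $j\le i$. This gives
$$
2^{ip}\,\mathbb P(Vf>2^{i+1})\le C\sum_{t\in\{p_0,p_1\}}\Big(\sum_j2^{-|i-j|\,|p-t|/t}\,c_j^{1/t}\Big)^t .
$$
Sum over $i$ and use Young's inequality $\ell^1*\ell^t\subseteq\ell^t$. We get
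$$
\|Vf\|_p^p\le C\sum_jc_j\le C\|f\|_p^p .
$$
No constant depends on $n$, so letting $n\to\infty$ proves the Theorem. ∎

## 5. The endpoint

**Proposition.** *Let $q<r<\infty$ and $p=r/(r-q+1)$, so that $r=p'(q-1)$. If $|f|\le\mathbf 1_F$, then*
$$
\mathbb P\big(V^r(S_Nf:N\ge0)>y\big)\le Cy^{-p}\,\mathbb P(F)\qquad\text{for all }y>0 .
$$

*Proof.* Put $\mu=y^p$. By Lemma 3, the set where $\nu_\lambda>0$ for some $\lambda>\mu$ has measure at most $2\mu^{-1}\mathbb P(F)$. Outside this set, Lemma 1 gives $Vf\le2\sum_{\lambda\le\mu}H_\lambda$. By (8) with $t=r$, this sum has $L^r$ norm at most $C\mu^{1-q/r}\mathbb P(F)^{1/r}$. Hence
$$
\mathbb P(Vf>y)\le C\big(\mu^{-1}+y^{-r}\mu^{r-q}\big)\mathbb P(F)=2Cy^{-p}\,\mathbb P(F).
$$
Now let $n\to\infty$. ∎

The scalar trigonometric counterpart of this estimate is in [11].

## References

1. A. Amenta and G. Uraltsev, *Banach-valued modulation invariant Carleson embeddings and outer-$L^p$ spaces: the Walsh case*, J. Fourier Anal. Appl. **26** (2020), article 53.
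2. P. Billard, *Sur la convergence presque partout des séries de Fourier–Walsh des fonctions de l'espace $L^2(0,1)$*, Studia Math. **28** (1967), 363–388.
3. J. Chang, Y. Jiao, A. Osękowski and L. Wu, *A variation norm Carleson theorem for Walsh–Fourier series in UMD spaces*, arXiv:2611.40923 (2026).
4. F. Di Plinio, *Carleson's theorem in every UMD space*, arXiv:2612.09966 (2026).
5. F. Di Plinio, *Tile-type of UMD spaces and Walsh–Fourier series*, 2026, as cited in [4].
6. Y. Do and M. Lacey, *Weighted bounds for variational Walsh–Fourier series*, J. Fourier Anal. Appl. **18** (2012), 1318–1339.
7. T. Hytönen and M. Lacey, *Pointwise convergence of Walsh–Fourier series of vector-valued functions*, Math. Res. Lett. **25** (2018), 561–580.
8. T. Hytönen, M. Lacey and I. Parissis, *A variation norm Carleson theorem for vector-valued Walsh–Fourier series*, Rev. Mat. Iberoam. **30** (2014), 979–1014.
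9. T. Hytönen, J. van Neerven, M. Veraar and L. Weis, *Analysis in Banach Spaces, Vol. I*, Springer, 2016.
10. M. Mirek, E. M. Stein and P. Zorin-Kranich, *Jump inequalities via real interpolation*, Math. Ann. **376** (2020), 797–819.
11. R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, *A variation norm Carleson theorem*, J. Eur. Math. Soc. **14** (2012), 421–464.
12. G. Pisier, *Martingales with values in uniformly convex spaces*, Israel J. Math. **20** (1975), 326–350.
13. G. Pisier and Q. Xu, *The strong $p$-variation of martingales and orthogonal series*, Probab. Theory Related Fields **77** (1988), 497–514.
14. F. Schipp, W. R. Wade and P. Simon, *Walsh Series: An Introduction to Dyadic Harmonic Analysis*, Akadémiai Kiadó and Adam Hilger, 1990.
15. P. Sjölin, *An inequality of Paley and convergence a.e. of Walsh–Fourier series*, Ark. Mat. **7** (1969), 551–570.
16. F. Weisz, *Almost everywhere convergence of Banach space-valued Vilenkin–Fourier series*, Acta Math. Hungar. **116** (2007), 47–59.
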